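\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\qp}{q_{\mathrm{P}}}
\newcommand{\qc}{q_{\mathrm{C}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}{\operatorname{br}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The full range of global restriction estimates for elliptic hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the Fourier extension operator of the two-sheeted hyperboloid of dimension $d\geq2$, with its Lorentz-invariant measure, maps $L^p$ to $L^q$. This confirms a conjecture of Bruce. Of the two endpoints that the conjecture excludes, we show that the conic one admits a weak type estimate and the parabolic one does not. The proof uses the recent local smoothing theorem for the wave equation as a black box.
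\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This article settles the global Fourier restriction problem for the elliptic hyperboloid in every dimension $d\geq2$. By affine invariance it is enough to consider the sheet
\[
\Sigma:=\{(\tau,\xi)\in\R\times\R^d:\tau=\langle\xi\rangle\},\qquad\langle\xi\rangle:=\sqrt{1+|\xi|^2}.
\]
It carries the Lorentz-invariant measure $d\mu=d\xi/\langle\xi\rangle$, and its extension operator is
\[
\fE f(t,x):=\int_\Sigma e^{i(t,x)\cdot(\tau,\xi)}f(\tau,\xi)\,d\mu(\tau,\xi).
\]
As in \cite{Bruce}, $\fE(p\to q)$ means that $\fE$ is bounded from $L^p(\Sigma,\mu)$ to $L^q(\R^{1+d})$, and $\fE_0(p\to q)$ means the same for functions supported in $\Sigma_0:=\Sigma\cap\{|\xi|\leq2\}$.

We first recall the background. Small caps of $\Sigma$ rescale to the paraboloid and distant frusta rescale to the cone, so the problem has two critical exponents,
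\[
\qp:=\frac{2(d+1)}{d}\qquad\text{and}\qquad\qc:=\frac{2d}{d-1}.
\]
Strichartz \cite{Strichartz} solved the case $p=2$. After his work with Oliveira e Silva and Stovall on the one-sheeted hyperboloid \cite{BOS}, Bruce \cite{Bruce} proposed the following range and showed that it cannot be enlarged.

\begin{conjecture}[Bruce]\label{conj}
The estimate $\fE(p\to q)$ holds whenever
\begin{equation}\label{range}
\tfrac{d-1}{d+1}q\leq p'\leq\tfrac{d}{d+2}q,\qquad p\leq q,\qquad(p,q)\neq(\qp,\qp),(\qc,\qc).
\end{equation}
\end{conjecture}

In the $(\frac1p,\frac1q)$-plane, \eqref{range} is the closed triangle with vertices $(1,0)$, $(\frac1{\qp},\frac1{\qp})$, $(\frac1{\qc},\frac1{\qc})$, less the last two vertices. We call its sides the parabolic edge, the conic edge, and the diagonal. Bruce proved the conjecture for $q>\max\{\frac{2(d+3)}{d+1},p\}$, and for $\frac{10}3<p=q<4$ when $d=2$. He also deduced estimates on the conic edge from restriction to the sphere $\mathbb S^{d-1}$ \cite[Proposition 6.1]{Bruce}, and some further estimates from local ones \cite[Theorem 1.3]{Bruce}. Even with the full local restriction conjecture as input, the last two results give nothing on the diagonal and nothing for $q$ near $\qp$.

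The local theory changed in 2026. OpenAI proved the restriction conjecture for compact positively curved surfaces in $\R^3$ \cite{OpenAI3}, and then Sogge's local smoothing conjecture in all dimensions \cite[Theorem 1.1]{OpenAI}; see \cite{Wang} for an exposition and \cite{GWZ} for the earlier case $n=2$. We need the critical case of the latter result.

\begin{theorem}[Local smoothing]\label{LS}
Let $n\geq2$, $p=\frac{2n}{n-1}$, and $\varepsilon>0$. For all Schwartz functions $g$ on $\R^n$,
\[
\|e^{-it\sqrt{-\Delta}}g\|_{L^p(\R^n\times[1,2])}\lesssim_\varepsilon\|(1-\Delta)^{\varepsilon/2}g\|_{L^p(\R^n)}.
\]
\end{theorem}

Since then, Chung \cite{Chung} has obtained the sharp extension estimates for the sphere, and Temur \cite{Temur} has obtained square function estimates for compact patches of $\Sigma$. Our results concern the whole surface.

\begin{theorem}\label{strong}
Let $d\geq2$ and $1\leq p,q\leq\infty$. Then $\fE(p\to q)$ holds if and only if $(p,q)$ satisfies \eqref{range}. In particular, Conjecture \ref{conj} is true.
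\end{theorem}

\begin{theorem}\label{weak}
Let $d\geq2$. Then $\fE$ is bounded from $L^q(\Sigma,\mu)$ to $L^{q,\infty}(\R^{1+d})$ if and only if $\qp<q\leq\qc$.
\end{theorem}

Both theorems depend on Theorem \ref{LS} with $n=d$ and $n=d+1$. That theorem is so far available as a preprint, and we use only its statement. An input of this kind cannot be avoided, because Theorem \ref{strong} implies the restriction conjecture for the paraboloid in $\R^{1+d}$ by rescaling.

Local smoothing leads to diagonal estimates at frequency $\Lambda$ that lose a factor $\Lambda^\varepsilon$. The main work is to remove this loss, which calls for a power gain when two waves are angularly separated. For $d\geq3$ the $L^2$-based bilinear theory gives no such gain on the diagonal, since $\qc\leq\frac{2(d+3)}{d+1}$. We obtain it by cutting the common level set of the two waves into pieces that each have a definite dimension $\alpha$. Known decay estimates for conical averages give a gain when $\alpha<d$, and transversality gives one when $\alpha$ is close to $d$ or larger.

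Section \ref{negative} contains the counterexample at $\qp$. In Section \ref{linear} we draw linear estimates from Theorem \ref{LS}. Section \ref{fractal} treats $L^2$ estimates on fractal sets, and Section \ref{bilinear} uses them to prove a bilinear estimate below $\qc$. In Section \ref{summing} we sum over angles and frequencies to obtain Theorem \ref{weak}. In Section \ref{edge} we reach the parabolic edge and prove Theorem \ref{strong}.

\medskip
{\bf Notation.} We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, where $C$ may depend on the dimension and on fixed exponents such as $p,q,\alpha,\varepsilon$. The letter $c$ denotes a small positive constant of the same kind, and $B_R$ is the ball of radius $R$ about the origin. Dyadic cubes are half-open. By density, functions on $\Sigma$ are taken to be bounded and compactly supported.

\section{Failure of weak type at the parabolic endpoint}\label{negative}
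The necessity of \eqref{range} for $\fE(p\to q)$ is \cite[Proposition 2.1]{Bruce}. Theorem \ref{weak} requires one more counterexample. It is the one found for the sphere by Beckner, Carbery, Semmes, and Soria \cite{BCSS}.

\begin{proposition}\label{Besicovitch}
The operator $\fE$ is not bounded from $L^{\qp}$ to $L^{\qp,\infty}$.
\end{proposition}
\begin{proof}
Fix a compact null set in $\R^{1+d}$ that contains a translate of each segment $\{(t,-tv):|t|\leq1\}$ with $|v|\leq1$. Let $\{\xi_j\}$ be a maximal $\delta$-separated subset of the unit ball. We can choose points $X_j$ so that the tubes
\[
U_j:=X_j+\{(t,x):|t|\leq c\delta^{-2},\ |x+t\xi_j/\langle\xi_j\rangle|\leq c\delta^{-1}\}
\]
lie in the $\delta^{-2}$-dilate of the $\delta$-neighborhood of this set. Their union $U$ then has measure $o(\delta^{-2(d+1)})$ as $\delta\to0$. Let $f_j:=e^{-iX_j\cdot(\tau,\xi)}\chi_{\{|\xi-\xi_j|<\delta/2\}}$, so that $|\fE f_j|\gtrsim\delta^d$ on $U_j$. Let $f:=\sum_j\pm f_j$ with independent random signs. Then $\|f\|_{\qp}\lesssim1$ and
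\[
\mathbb E\int_U|\fE f|^2\gtrsim\delta^{2d}\sum_j|U_j|\sim\delta^{-2}.
\]
A weak type bound would give $\int_U|\fE f|^2\lesssim|U|^{1-2/\qp}=|U|^{1/(d+1)}=o(\delta^{-2})$ for every choice of signs.
\end{proof}

\section{Linear restriction from local smoothing}\label{linear}
We parametrize $\Sigma$ by $r:=\tau+\xi_d>0$ and $\eta:=r^{-1}(\xi_1,\ldots,\xi_{d-1})\in\R^{d-1}$. Then $\tau-\xi_d=r|\eta|^2+r^{-1}$ and $d\mu=r^{d-2}\,dr\,d\eta$. For $1\leq\Lambda\leq\infty$ put
\[
\bn(\eta):=(1,\eta,|\eta|^2),\qquad\zeta_\Lambda(r,\eta):=r\bn(\eta)+(0,0,\Lambda^{-2}r^{-1}).
\]
Thus $\zeta_\infty$ parametrizes the light cone in null coordinates. After a fixed linear change of the spacetime variables,
\[
\fE f(X)=\iint e^{iX\cdot\zeta_1(r,\eta)}f(r,\eta)\,r^{d-2}\,dr\,d\eta,\qquad X=(z,y,t)\in\R\times\R^{d-1}\times\R.
\]
The linear map
\[
M_{\eta,\sigma}(z,y,t):=\big(z+y\cdot\eta+t|\eta|^2,\ \sigma(y+2t\eta),\ \sigma^2t\big)
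\]
has determinant $\sigma^{d+1}$, fixes the vector $(1,0,0)$, and satisfies
\begin{equation}\label{M}
X\cdot\bn(\eta+\sigma\eta')=M_{\eta,\sigma}X\cdot\bn(\eta'),\qquad M_{\eta+\sigma\eta',\sigma\sigma'}=M_{\eta',\sigma'}M_{\eta,\sigma}.
\end{equation}

We will use three rescalings. The first is a Lorentz symmetry, and it preserves both $\mu$ and Lebesgue measure:
\begin{equation}\label{Lorentz}
\fE f(X)=\fE\tilde f(\rho M_{\eta_0,1/\rho}X),\qquad\tilde f(r,\eta):=f(\rho r,\eta_0+\eta/\rho).
\end{equation}
The second treats large pieces of $\Sigma$. Let $D:=[\frac12,1]\times[0,1]^{d-1}$ and
\[
T_\Lambda g(X):=\int_De^{iX\cdot\zeta_\Lambda(r,\eta)}g(r,\eta)\,dr\,d\eta.
\]
If $f$ is supported in $[\frac12,1]\times(\eta_0+[0,\Lambda]^{d-1})$, then
\begin{equation}\label{large}
\fE f(X)=\Lambda^{d-1}T_\Lambda g(M_{\eta_0,\Lambda}X),\qquad g(r,\eta):=r^{d-2}f(r,\eta_0+\Lambda\eta).
\end{equation}
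The third treats small pieces. For $k\geq1$, $0\leq\delta\leq1$, and $F$ supported in $\{a\in\R^k:a_k\geq-\frac12\}$, let
\[
P^k_\delta F(Y,t):=\int\exp\Big(i\,\frac{Y\cdot a+t|a|^2}{1+\delta a_k}\Big)F(a)\,da,\qquad(Y,t)\in\R^k\times\R.
\]
Note that $P_0^k$ is the extension operator of the paraboloid. If $0<\delta\leq1$ and $1\leq r^{-1}\leq1+\delta$ on $\supp f$, the substitution $(\eta,r^{-1}-1)=\delta a$ gives
\begin{equation}\label{small}
\fE f(z,y,t)=\delta^de^{i(z+t)}P^d_\delta F\big((\delta y,\delta(t-z)),\delta^2t\big),\qquad F(a):=r^df(r,\eta).
\end{equation}

Theorem \ref{LS} is used only in the next lemma. The proof regards our surface as a section of a cone in one more dimension, as is done for square functions in \cite{Temur}. It also uses a pseudoconformal change of variables of the kind found in \cite{Carbery} and \cite{Rogers}.

\begin{lemma}\label{local}
Let $k\geq1$, $p=\frac{2(k+1)}k$, $0\leq\delta\leq1$, and $R\geq1$. If $\supp F\subseteq[0,R]^{k-1}\times[0,1]$, then
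\[
\|P^k_\delta F\|_{L^p(B_R)}\lesssim_\varepsilon R^\varepsilon\|F\|_p,
\]
with a constant independent of $\delta$.
\end{lemma}
\begin{proof}
Assume that $R$ is large and $\|F\|_p\leq1$, and write $\ell(a):=1+\delta a_k$. Modulating $F$ translates $P_\delta^kF$, so we may replace $B_R$ by $Q:=\{|Y|\leq R,\ 2R\leq t\leq4R\}$. On $Q$, the phase and its gradient in $a$ are $O(R^3)$. Hence mollifying $F$ at scale $R^{-C}$, with $C$ large, changes $P_\delta^kF$ on $Q$ by $O(R^{-k-1})$. We may therefore assume that $F$ is supported where $|a|\lesssim R$ and $\frac12\leq\ell\leq3$, and that each of its derivatives is bounded by a power of $R$.

Fix a Schwartz function $\phi$ on $\R$ with $\supp\hat\phi\subseteq[-\frac12,\frac12]$ and $|\phi|\geq1$ on $[-1,1]$. Let $S$ be a large fixed power of $R$, and set
\[
\psi(s):=e^{is}\phi(s/S),\qquad G(s,a):=\psi(s/\ell(a))F(a),\qquad\Pi G(w,Y,t):=\int G(w+Y\cdot a+t|a|^2,a)\,da.
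\]
Then $\|G\|_p\lesssim S^{1/p}$. With $e_k$ the last basis vector of $\R^k$, we have for $(Y,t)\in Q$
\[
\Pi G(w,Y+w\delta e_k,t)=\int\psi\Big(w+\frac{Y\cdot a+t|a|^2}{\ell(a)}\Big)F(a)\,da=\psi(w)P^k_\delta F(Y,t)+O(R^{-k-1}).
\]
Integrating over $|w|\leq S$, we see that it suffices to prove
\begin{equation}\label{Pi}
\|\Pi G\|_{L^p(Q')}\lesssim_\varepsilon R^\varepsilon S^{1/p},\qquad Q':=\{|w|\leq S,\ |Y|\leq2S,\ 2R\leq t\leq4R\}.
\end{equation}

Let $(\rho,\Xi)$ be dual to $(s,a)$. Since $\frac16\leq\rho\leq3$ on $\supp\hat G$, the function $g$ defined by $\hat g:=\rho^{-k/2}\hat G$ satisfies $\|g\|_p\lesssim S^{1/p}$. Each of its Schwartz seminorms is bounded by a power of $R$. Put
\[
U_\sigma(s,b):=\iint e^{i(\rho s+\Xi\cdot b-\sigma|\Xi|^2/(4\rho))}\hat g(\rho,\Xi)\,d\rho\,d\Xi.
\]
By the formula for the Schr\"odinger kernel, there is a constant $c_k\neq0$ such that
\[
U_\sigma(s,b)=c_k\sigma^{-k/2}\int G\Big(s+\frac{|b-a|^2}\sigma,a\Big)da=c_k\sigma^{-k/2}\,\Pi G\Big(s+\frac{|b|^2}\sigma,-\frac{2b}\sigma,\frac1\sigma\Big).
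\]
Because $kp/2=k+1$, this change of variables turns $|U_\sigma|^p\,ds\,db\,d\sigma/\sigma$ into a constant multiple of $|\Pi G|^p\,dw\,dY\,dt$. Write $\sigma=\theta/(4R)$ with $1\leq\theta\leq2$. The left side of \eqref{Pi} is then comparable to the norm of $U_\sigma(s,b)$ in $L^p(Q'';ds\,db\,d\theta)$, for a set $Q''$ of measure at most $R^{O(1)}$.

For $0<\beta<1$, define $U_\sigma^\beta$ by replacing $|\Xi|^2/(4\rho)$ with
\[
\frac{\sqrt{\rho^2+\beta^2|\Xi|^2}-\rho}{2\beta^2}=\frac{|\Xi|^2}{4\rho}+O(\beta^2|\Xi|^4).
\]
Then $|U_\sigma-U^\beta_\sigma|\leq\beta^2R^{O(1)}$. We take $\beta^{-1}$ to be a large fixed power of $R$, so that this error is $O(1)$ in $L^p(Q'')$. Let $\lambda:=(8R\beta^2)^{-1}$ and $g_\beta(x_1,x'):=g(\lambda x_1,\lambda\beta x')$. Then
\[
(2\pi)^{k+1}e^{-i\theta\sqrt{-\Delta}}g_\beta(x_1,x')=U_\sigma^\beta(\lambda(x_1-\theta),\lambda\beta x').
\]
Apply Theorem \ref{LS} with $n=k+1$, and bound the Sobolev norm by interpolating between $L^p$ and $W^{1,p}$. The Jacobians on the two sides cancel, and we get
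\[
\|U^\beta_\sigma\|_{L^p(ds\,db\,d\theta)}\lesssim_\varepsilon\|g\|_p^{1-\varepsilon}(\|g\|_p+\lambda\|\nabla g\|_p)^\varepsilon\lesssim R^{O(\varepsilon)}S^{1/p}.
\]
This proves \eqref{Pi}.
\end{proof}

Next we need Tao's $\varepsilon$-removal lemma \cite{TaoBR}. We include a proof in order to have uniform constants.

\begin{lemma}\label{removal}
Let $D_0\subset\R^{n-1}$ be an axis-parallel box and $\zeta:D_0\to\R^n$ a map with $|\zeta|+|\nabla\zeta|\leq C_0$. Put $Tg(X):=\int_{D_0}e^{iX\cdot\zeta}g$, and suppose that
\begin{equation}\label{decay}
\Big|\int_{D'}e^{iX\cdot\zeta}\Big|\leq C_0(1+|X|)^{-1/2}
\end{equation}
for all axis-parallel boxes $D'\subseteq D_0$. Let $2\leq p<q<\infty$ and $A\geq1$. If $\|Tg\|_{L^p(B_R)}\leq C_\varepsilon AR^\varepsilon\|g\|_p$ for all $g$, all $\varepsilon>0$, and all $R\geq1$, then $\|Tg\|_q\lesssim A^{p/q}\|g\|_p$. The constant depends only on $D_0,C_0,p,q$, and the numbers $C_\varepsilon$.
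\end{lemma}
\begin{proof}
Let $\|g\|_p=1$. As $Tg$ is bounded, it suffices to show that $W:=\{|Tg|>h\}$ has measure $\lesssim_\varepsilon A^ph^{-p-\varepsilon}$ for small $h$. For any finite $Z\subset\R^n$ and any box $D'$, Schur's test gives
\begin{equation}\label{Schur}
\sum_{X\in Z}\Big|\frac1{|D'|}\int_{D'}e^{iX\cdot\zeta}g\Big|^2\leq\bigg(\max_{X\in Z}\sum_{X'\in Z}\Big|\frac1{|D'|}\int_{D'}e^{i(X-X')\cdot\zeta}\Big|\bigg)\frac1{|D'|}\int_{D'}|g|^2.
\end{equation}
If $Z\subseteq W$ is $1$-separated, then \eqref{decay} and \eqref{Schur} with $D'=D_0$ yield $h^2\#Z\lesssim(\#Z)^{1-1/(2n)}$. Thus $\#Z\leq H:=h^{-5n}$. Fix a maximal such $Z$.

Let $K$ be a large integer and $R_j:=H^{(10n)^j}$. To each $X\in Z$ assign the least $j\in\{1,\ldots,K\}$ for which $\#(Z\cap(X+B_{R_j}))\leq H^{j/K}$. Then $X+B_{R_{j-1}}$ contains at least $H^{(j-1)/K}$ points of $Z$. Let $Z_j$ be a maximal $3R_{j-1}$-separated subset of the points with index $j$. By counting, each point of $Z_j$ has at most $H^{1/K}$ points of $Z_j$ within distance $R_j/2$.

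Partition $D_0$ into boxes $D'$ with sides $\sim(HR_{j-1})^{-1}$. For $Z_j$, the maximum in \eqref{Schur} is at most
\[
H^{1/K}+O\big(H(HR_{j-1})^{n-1}R_j^{-1/2}\big)\lesssim H^{1/K}.
\]
For $X\in Z_j$, let $g_X$ be equal on each $D'$ to the average of $e^{iX\cdot\zeta}g$ over $D'$. Since $|g_X|$ is at most the average of $|g|$, \eqref{Schur} and H\"older's inequality give $\sum_{X\in Z_j}\|g_X\|_p^p\lesssim H^{1/K}$. Moreover $|Tg(X+V)-Tg_X(V)|\leq CH^{-1}\leq h/2$ when $|V|\leq4R_{j-1}$. The balls $X+B_{4R_{j-1}}$, with $1\leq j\leq K$ and $X\in Z_j$, cover $W$. Therefore
\[
h^p|W|\lesssim\sum_{j=1}^K\sum_{X\in Z_j}\|Tg_X\|^p_{L^p(B_{R_K})}\lesssim KH^{1/K}(C_\varepsilon AR_K^\varepsilon)^p.
\]
We finish by choosing first $K$ large and then $\varepsilon$ small.
\end{proof}

The bound \eqref{decay} holds for $\zeta_\Lambda$, uniformly in $\Lambda$, even on the larger box $D^*:=[\frac14,2]\times[-1,2]^{d-1}$. Indeed, if $|t|\geq c^2|X|$, then $\partial_{\eta_1}^2(X\cdot\zeta_\Lambda)=2rt$ and van der Corput's lemma applies. Otherwise one first derivative of the phase is $\gtrsim|X|$ in size throughout $D^*$, namely some $\partial_{\eta_j}$ if $|y|\geq c|X|$ and $\partial_r$ if not, and we integrate by parts once. The same argument applies to $P_\delta^k$ on $[0,1]^k$, uniformly for $\delta$ at most a small constant $\delta_0$.

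\begin{proposition}\label{linear estimates}
The following hold uniformly in $1\leq\Lambda<\infty$ and $0\leq\delta\leq\delta_0$:
\begin{align}
\|P^d_\delta F\|_q&\lesssim\|F\|_{\qp},&&q>\qp,\quad\supp F\subseteq[0,1]^d,\label{lin P}\\
\|T_\Lambda g\|_q&\lesssim\Lambda^{\frac1{d+1}}\|g\|_{\qp},&&q>\qp,\label{lin T}\\
\|T_\Lambda g\|_q\lesssim\|T_\Lambda g\|_{L^q_{y,t}L^2_z}&\lesssim\|g\|_{\qc},&&q>\qc.\label{slice}
\end{align}
\end{proposition}
\begin{proof}
Lemmas \ref{local} and \ref{removal} give \eqref{lin P}. For \eqref{lin T}, combine \eqref{large}, \eqref{small} with $\delta=1$, and Lemma \ref{local}. Since $\frac{2d}{\qp}-(d-1)=\frac1{d+1}$, we get
\[
\|T_\Lambda g\|_{L^{\qp}(B_R)}\lesssim_\varepsilon(\Lambda R)^\varepsilon\Lambda^{\frac1{d+1}}\|g\|_{\qp}.
\]
Now apply Lemma \ref{removal} with $A:=\Lambda^{q/((d+1)\qp)}$.

The first inequality in \eqref{slice} is Bernstein's inequality in $z$. For the second we slice, as in \cite{DG} and \cite{Nicola}. By Plancherel's theorem,
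\[
\|T_\Lambda g(\cdot,y,t)\|_2^2=2\pi\int_{1/2}^1|P_0^{d-1}[g(r,\cdot)](ry,rt)|^2\,dr.
\]
Lemmas \ref{local} and \ref{removal} show that $P_0^{d-1}$ maps $L^{\qc}([0,1]^{d-1})$ to $L^q(\R^d)$. Minkowski's and H\"older's inequalities complete the proof.
\end{proof}

\section{Conic decoupling and estimates on fractal sets}\label{fractal}
Divide a cube $I$ into congruent subcubes of a quarter of its side length. Two of these with disjoint closures will be called a \emph{separated pair} in $I$. In this section and the next, $I_1,I_2$ is a separated pair in $[0,1]^{d-1}$, and
\[
\Gamma_i:=\{r\bn(\eta):\tfrac12\leq r\leq1,\ \eta\in I_i\}.
\]
For $\gamma\geq1$, a measurable set $W\subseteq\R^{d+1}$ is an \emph{$(\alpha,\gamma)$-set} if $|W\cap B|\leq\gamma\rho^\alpha$ for every ball $B$ of radius $\rho\geq1$. Our goal is the following estimate. What matters is that the exponent of $L$ is strictly less than $\alpha/d$.

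\begin{proposition}\label{regular}
There is $\kappa=\kappa(d)\in(0,\frac1{4d}]$ with the following property. Let $\frac14\leq\alpha\leq d+1$, and let $W$ be an $(\alpha,\gamma)$-set contained in a cube of side $L\geq1$. For $i=1,2$, let $v_i\in L^2$ have Fourier support within distance $3/L$ of $\Gamma_i$ and satisfy $|v_i|\geq h$ on $W$. Then
\begin{equation}\label{regular bound}
h^2|W|\lesssim\gamma L^{\frac\alpha d-\kappa}\cdot L^{-1}(\|v_1\|_2^2+\|v_2\|_2^2).
\end{equation}
\end{proposition}

We begin with two lemmas. For a set $W$ of finite measure, let $\fC_\Lambda(W)$ be the least constant such that
\[
\int_{D^*}|\hat F(\zeta_\Lambda(r,\eta))|^2\,dr\,d\eta\leq\fC_\Lambda(W)|W|\qquad\text{whenever }|F|\leq\chi_W.
\]

\begin{lemma}\label{duality}
Let $1\leq\Lambda\leq\infty$.
\begin{enumerate}
\item[(i)] If $\supp\hat v\subseteq\zeta_\Lambda(D^*)+\{(0,0,b):|b|\lesssim L^{-1}\}$ and $|v|\geq h$ on $W$, then $h^2|W|\lesssim\fC_\Lambda(W)L^{-1}\|v\|_2^2$.
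\item[(ii)] If $|T_\Lambda g|\geq h$ on $W$, then $h^2|W|\lesssim\fC_\Lambda(W)\|g\|_2^2$.
\item[(iii)] If $W$ is a $(\frac14,\gamma)$-set, then $\fC_\Lambda(W)\lesssim\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $F:=\chi_Wv/|v|$. Then $h|W|\leq\int v\bar F\lesssim\|v\|_2\|\hat F\|_{L^2(\supp\hat v)}$. Applying the definition to $e^{-ibt}F$ and integrating in $b$, we find that $\|\hat F\|_{L^2(\supp\hat v)}^2\lesssim L^{-1}\fC_\Lambda(W)|W|$. The proof of (ii) is the same without the integral in $b$. For (iii), expand the square and use \eqref{decay} to get
\[
\fC_\Lambda(W)\lesssim\sup_X\int_W(1+|X-X'|)^{-1/2}\,dX'\lesssim\gamma.\qedhere
\]
\end{proof}

A \emph{plate of type $i$} is a translate of $\{X:|M_{\eta,L^{-1/2}}X|\leq1\}$ with $\eta\in I_i$. Its dimensions are about $1\times L^{1/2}\times\cdots\times L^{1/2}\times L$. The next lemma is a conic version of a weighted estimate of Carbery, Iliopoulou, and Wang \cite{CIW}. The iteration in its proof is the one behind refined decoupling \cite{GIOW}, \cite{GGGHMW}.

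\begin{lemma}\label{plates}
Let $v\in L^2$ have Fourier support within distance $3/L$ of $\Gamma_i$, where $L$ is large. If $|W\cap U|\leq\beta|U|$ for every plate $U$ of type $i$, then
\[
\int_W|v|^2\lesssim_\varepsilon L^\varepsilon\beta^{\frac2{d+1}}\|v\|_2^2.
\]
\end{lemma}
\begin{proof}
Let $p:=\frac{2(d+1)}{d-1}$, so that $1-\frac2p=\frac2{d+1}$. We use cone decoupling \cite[Theorem 1.2]{BD} in its standard weighted form. Suppose that the functions $u_j$ have Fourier supports in the $O(K^{-2})$-neighborhoods of boundedly overlapping sectors, of angular width $K^{-1}$, of a fixed truncated light cone. Then
\begin{equation}\label{decoupling}
\Big\|\sum_ju_j\Big\|_{L^p(w)}^2\lesssim_{\varepsilon,E}K^\varepsilon\sum_j\|u_j\|_{L^p(w)}^2,\qquad w(X)=(1+K^{-2}|X-X_0|)^{-E},
\end{equation}
for all $X_0$ and all $E>d+1$.

Let $K$ be a power of $2$ with $L^\varepsilon\leq K<2L^\varepsilon$, and let $m\leq1/\varepsilon$ be the largest integer with $K^{2m}\leq L$. Every frequency of $v$ has the form $r\bn(\eta)+(0,0,b)$, with $r\sim1$, $|b|\lesssim L^{-1}$, and $\eta$ within $O(L^{-1})$ of $I_i$. For a dyadic cube $\theta\subset\R^{d-1}$ of side $\sigma=K^{-j}$, $0\leq j\leq m$, let $v_\theta$ be the Fourier restriction of $v$ to $\{\eta\in\theta\}$. We discard $\theta$ if $v_\theta=0$. Otherwise we pick $\eta_\theta\in I_i$ within $O(\sigma)$ of $\theta$ and put $M_\theta:=M_{\eta_\theta,\sigma}$. Let $w_\theta$ be the probability density proportional to
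\[
(1+K^{-2}|M_\theta X|)^{-E_j},\qquad E_j:=(m-j+6)(d+2),
\]
and define
\[
J_\theta:=\int(|v_\theta|^p*w_\theta)^{\frac2p}(\chi_W*w_\theta)^{1-\frac2p}.
\]
For $F,G\geq0$ and any probability density $w$, H\"older's inequality gives
\begin{equation}\label{Holder}
\int F^{\frac2p}G^{1-\frac2p}=\int(F^{\frac2p}G^{1-\frac2p})*w\leq\int(F*w)^{\frac2p}(G*w)^{1-\frac2p}.
\end{equation}
In particular $\int_W|v|^2\lesssim\sum J_\theta$, where the sum is over the $O(1)$ cubes with $j=0$.

Let $j<m$, and let $\theta'$ range over the subcubes of $\theta$ of side $\sigma/K$. By \eqref{M}, the Fourier support of $v_\theta\circ M_\theta^{-1}$ lies within $O(L^{-1}\sigma^{-2})=O(K^{-2})$ of a fixed truncated cone. So \eqref{decoupling} gives the pointwise bound
\[
(|v_\theta|^p*w_\theta)^{\frac2p}\lesssim K^\varepsilon\sum_{\theta'}(|v_{\theta'}|^p*w_\theta)^{\frac2p}.
\]
By \eqref{M} again, $|M_{\theta'}X|\lesssim|M_\theta X|$. Hence $w_{\theta'}(X-X')\lesssim w_{\theta'}(X)(1+K^{-2}|M_\theta X'|)^{E_{j+1}}$, and since $E_j-E_{j+1}=d+2$, it follows that $w_\theta*w_{\theta'}\lesssim w_{\theta'}$. Using \eqref{Holder} with $w=w_{\theta'}$, we conclude that
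\begin{equation}\label{step}
J_\theta\lesssim K^\varepsilon\sum_{\theta'}J_{\theta'}.
\end{equation}

Now let $j=m$, so that $L^{-1/2}\leq\sigma<KL^{-1/2}$. Each translate of $\{|M_\theta X|\leq1\}$ lies in a plate of type $i$ of at most $K^{d+1}$ times its volume, and $w_\theta$ is constant on it up to a bounded factor. Hence $\chi_W*w_\theta\lesssim K^{d+1}\beta$. The function $u:=v_\theta\circ M_\theta^{-1}$ has Fourier support in a fixed ball, so $\sum_Q\sup_Q|u|^2\lesssim\|u\|_2^2$, where $Q$ runs over the unit dyadic cubes. Split the convolution $|v_\theta|^p*w_\theta$ over the sets $M_\theta^{-1}Q$. Since $2/p\leq1$ and $2E_m/p>d+1$, we obtain $\int(|v_\theta|^p*w_\theta)^{2/p}\lesssim K^{2(d+1)}\|v_\theta\|_2^2$. Thus
\[
J_\theta\lesssim K^{2d+4}\beta^{\frac2{d+1}}\|v_\theta\|_2^2.
\]
Iterating \eqref{step} $m$ times and using Plancherel's theorem proves the lemma, with $L^{O(\varepsilon)}$ in place of $L^\varepsilon$.
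\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Since $h^2|W|\leq\|v_1\|_2^2$, we may assume that $L$ is large. Write $e:=L^{-1}(\|v_1\|_2^2+\|v_2\|_2^2)$.

\emph{Case 1: $d=2$.} Wolff's bilinear theorem \cite{Wolff} states that the product of the extension operators of two separated sectors of the truncated cone in $\R^3$ maps $L^2\times L^2$ to $L^s$ for $s>\frac53$. Foliating the Fourier supports by translates of the cone, we get $\|v_1v_2\|_{7/4}\lesssim e$. Hence $h^2|W|\lesssim|W|^{3/7}e\lesssim\gamma L^{3\alpha/7}e$, and $\frac{3\alpha}7\leq\frac\alpha2-\frac1{56}$.

\emph{Case 2: $d\geq3$ and $\frac14\leq\alpha\leq d-\frac12$.} Let $\nu$ be a positive measure on the unit ball of $\R^{d+1}$ that gives mass at most $c_\nu\rho^\alpha$ to every ball of radius $\rho>0$. Then
\begin{equation}\label{conical}
\int_{1\leq|\xi|\leq2}|\hat\nu(L|\xi|,L\xi)|^2\,d\xi\lesssim_\varepsilon c_\nu\|\nu\|L^{-\beta(\alpha)+\varepsilon},
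\end{equation}
where
\[
\beta(\alpha):=\begin{cases}\alpha,&0<\alpha\leq\frac{d-1}2,\\[2pt]\frac\alpha2+\frac{d-1}4,&\frac{d-1}2<\alpha\leq\frac{d+1}2,\\[2pt]\alpha-1+\frac{d-\alpha}{d-1},&\frac{d+1}2<\alpha<d.\end{cases}
\]
The third range is due to Harris \cite{Harris} when $d\geq4$. All the other cases are contained in the work of Cho, Ham, and Lee \cite{CHL}. In each range,
\[
\alpha-\beta(\alpha)\leq b(\alpha):=\max\Big\{0,\frac{\alpha-1}{d-1}\Big\}.
\]
Split a function $|F|\leq\chi_W$ into four nonnegative parts, translate them, and push them forward under a dilation by $\sim L^{-1}$. This produces measures with $\|\nu\|\leq|W|$ and $c_\nu\lesssim\gamma L^\alpha$. Applying \eqref{conical} at $O(1)$ scales comparable to $L$, we get $\fC_\infty(W)\lesssim\gamma L^{b(\alpha)+\varepsilon}$. On $[\frac14,d-\frac12]$ the continuous function $\frac\alpha d-b(\alpha)$ is positive, so Lemma \ref{duality}(i) gives \eqref{regular bound}.

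\emph{Case 3: $d\geq3$ and $d-\frac12\leq\alpha\leq d+1$.} Let $\rho:=L^{1/2}$ and $\beta_0:=\rho^{(\alpha-d-1)/2}$. A \emph{slab of type $i$} is a translate of $\{|X\cdot\bn(\eta)|\leq1\}$ with $\eta\in I_i$. Tile $\R^{d+1}$ by cubes $Q$ of side $\rho$, and proceed in each $Q$ as follows. As long as some slab of type $1$ meets the remaining part of $W\cap Q$ in measure greater than $\beta_0\rho^d$, remove that intersection. Since $|W\cap Q|\lesssim\gamma\rho^\alpha$, this stops after $O(\gamma\beta_0\rho)$ steps. Let $W_2$ be the union of all the removed sets, and let $W_1:=W\setminus W_2$.

Slabs of different types are transverse, so they intersect inside $Q$ in measure $O(\rho^{d-1})$. It follows, for both $i=1$ and $i=2$, that a slab of type $i$ meets $W_i\cap Q$ in measure $O(\gamma\beta_0\rho^d)$. A plate $U$ of type $i$ lies in a slab of type $i$, meets $O(\rho)$ cubes $Q$, and has volume $\sim\rho^{d+1}$. Thus $|W_i\cap U|\lesssim\gamma\beta_0|U|$, and Lemma \ref{plates} gives
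\[
h^2|W|\leq\int_{W_1}|v_1|^2+\int_{W_2}|v_2|^2\lesssim\gamma\beta_0^{\frac2{d+1}}L^{1+\varepsilon}e=\gamma L^{\frac12+\frac\alpha{2(d+1)}+\varepsilon}e.
\]
We have $\frac12+\frac\alpha{2(d+1)}<\frac\alpha d$ exactly when $\alpha>d-\frac d{d+2}$. As $d\geq3$, this holds on all of $[d-\frac12,d+1]$.
\end{proof}

\section{Bilinear restriction below the conic exponent}\label{bilinear}
Throughout this section $1\leq\Lambda<\infty$, the function $g_i$ is supported in $[\frac12,1]\times I_i$, and $u_i:=T_\Lambda g_i$. All constants are independent of $\Lambda$. The following proposition is the main step of the article.

\begin{proposition}\label{gain}
There is $q_*\in(\qp,\qc)$ such that $\|u_1u_2\|_{q_*/2}\lesssim\|g_1\|_{q_*}\|g_2\|_{q_*}$.
\end{proposition}
\begin{proof}
Normalize $\|g_1\|_{\qc}=\|g_2\|_{\qc}=1$. Let $0<h<1$ and $W:=\{\min(|u_1|,|u_2|)>h\}$. This set has finite measure by \eqref{slice}. We claim that
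\begin{equation}\label{level}
|W|\lesssim h^{-\qc+c}
\end{equation}
for some $c=c(d)>0$.

We first show that the claim suffices. For $0<\sigma<1$, the set $\{|u_1u_2|>h^2\}$ is contained in
\[
\{\min(|u_1|,|u_2|)>h^{1+\sigma}\}\cup\{\max(|u_1|,|u_2|)>h^{1-\sigma}\}.
\]
By \eqref{level} and \eqref{slice}, its measure is $\lesssim h^{-(1+\sigma)(\qc-c)}+h^{-(1-\sigma)s}$ for any $s>\qc$. Take $\sigma$ small and then $s$ close to $\qc$. Since $u_1u_2$ is bounded, we obtain an $L^{\qc}\times L^{\qc}\to L^{q/2}$ estimate for some $q\in(\qp,\qc)$. Interpolating slightly toward the trivial $L^1\times L^1\to L^\infty$ estimate gives an $L^{p_1}\times L^{p_1}\to L^{q_1/2}$ estimate with $p_1<\qc$ and $q<q_1<\qc$. Either exponent may be increased, so we can take $q_*:=\max\{p_1,q_1\}$.

To prove \eqref{level}, let $\nu:=(\qc-\qp)/4$. If $\Lambda^2<h^{-\nu}$, then \eqref{lin T} with $q=\qc-2\nu$ gives $|W|\lesssim\Lambda^2h^{-q}\leq h^{-\qc+\nu}$. From now on we assume that
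\begin{equation}\label{Lambda large}
\Lambda^2\geq h^{-\nu}.
\end{equation}

\emph{Step 1: Local energies.} Fix a Schwartz function $\phi$ with $|\phi|\geq1$ on $[0,1]^{d+1}$ and with Fourier support in a small ball about the origin. For a dyadic cube $Q=X_Q+[0,L)^{d+1}$ with $L\geq1$, put
\[
\phi_Q(X):=\phi\Big(\frac{X-X_Q}L\Big),\qquad e(Q):=L^{-1}\big(\|\phi_Qu_1\|_2^2+\|\phi_Qu_2\|_2^2\big).
\]
Let $s>\qc$. Sum first over the cubes of side $L$ that have the same projection $Q'$ to the $(y,t)$-space. H\"older's inequality and \eqref{slice} give
\[
\sum_Q\Big(\int_Q|u_i|^2\Big)^{\frac s2}\leq\sum_{Q'}\Big(\int_{Q'}\|u_i\|_{L^2_z}^2\,dy\,dt\Big)^{\frac s2}\lesssim L^{d(\frac s2-1)}.
\]
The tails of $\phi_Q$ are handled by Young's inequality for sequences, and so
\begin{equation}\label{energy}
\sum_{Q\text{ of side }L}e(Q)^{\frac s2}\lesssim L^{\frac{d-1}2(s-\qc)}.
\end{equation}

\emph{Step 2: Decomposition of $W$.} Let $\kappa$ be as in Proposition \ref{regular}. Fix an integer $J$ so large that $\vartheta:=(d+\frac34)/J\leq\kappa/4$. For $0\leq j\leq J$ define
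\[
\alpha_j:=\tfrac14+j\vartheta,\qquad\gamma_j:=h^{-2^{-j}\vartheta\nu},\qquad\Phi(L):=\min_{0\leq j\leq J}\gamma_jL^{\alpha_j}.
\]
Then $\alpha_J=d+1$, the function $\Phi$ is increasing, and $\Phi(1)\geq1$. For $L=2,4,8,\ldots$ in turn, select each dyadic cube $Q$ of side $L$ that meets the remaining part of $W$ in measure greater than $\Phi(L)$. Call this intersection $W_Q$, and remove it. Let $W_\infty$ be the part of $W$ that is never removed.

After stage $L$, each dyadic cube of side $L$ contains remaining measure at most $\Phi(L)$. In particular a selected cube of side $L$ has $|W_Q|\leq2^{d+1}\Phi(L/2)$. Hence $W_\infty$ and each $W_Q$ meet every ball of radius $\rho\geq1$ in measure $O(\Phi(\rho))$. They are therefore $(\alpha_j,C\gamma_j)$-sets for every $j$. Parts (ii) and (iii) of Lemma \ref{duality} now give
\begin{equation}\label{remainder}
|W_\infty|\lesssim\gamma_0h^{-2}\leq h^{-\qc+\nu}.
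\end{equation}

\emph{Step 3: One selected cube.} Let $Q$ be a selected cube of side $L$, and choose $j$ with $\Phi(L)=\gamma_jL^{\alpha_j}$. Since $\Phi(L)<|W_Q|\leq L^{d+1}$, we have $j<J$. Comparing the indices $j$ and $j+1$ and using $\gamma_{j+1}=\gamma_j^{1/2}$, we find that
\begin{equation}\label{gamma small}
\gamma_J\leq\gamma_j\leq L^{2\vartheta}\leq L^{\kappa/2}.
\end{equation}
We claim that
\begin{equation}\label{one cube}
h^2|W_Q|\lesssim\gamma_jL^{\frac{\alpha_j}d-\kappa}e(Q).
\end{equation}
If $j=0$, this follows from parts (i) and (iii) of Lemma \ref{duality} with $v=\phi_Qu_1$, because $\kappa\leq\alpha_0/d$. If $j\geq1$, comparing the indices $j$ and $0$ gives $L^\vartheta\leq\gamma_0$. Thus $L\leq h^{-\nu}\leq\Lambda^2$ by \eqref{Lambda large}. The Fourier support of $\phi_Qu_i$ then lies within $3/L$ of $\Gamma_i$, and \eqref{one cube} follows from Proposition \ref{regular}.

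Since $L^{\alpha_j}\leq|W_Q|$, \eqref{gamma small} and \eqref{one cube} imply $h^2|W_Q|^{2/\qc}\lesssim L^{-\kappa/2}e(Q)$. Raising this to the power $s/2$ and using $|W_Q|\geq1$, we get
\begin{equation}\label{cube gain}
h^s|W_Q|\lesssim L^{-\kappa/2}e(Q)^{\frac s2}.
\end{equation}

\emph{Step 4: Summation.} Suppose that $0<s-\qc\leq\kappa/(2d)$. By \eqref{gamma small}, every selected cube has side $L\geq\gamma_J$. So \eqref{energy} and \eqref{cube gain} yield
\[
\sum_Q|W_Q|\lesssim h^{-s}\sum_{\text{dyadic }L\geq\gamma_J}L^{-\kappa/4}\lesssim h^{-s+2^{-J-2}\vartheta\nu\kappa}.
\]
The number $2^{-J-2}\vartheta\nu\kappa$ depends only on $d$. Taking $s$ close enough to $\qc$ and adding \eqref{remainder}, we obtain \eqref{level}.
\end{proof}

To sum over frequencies we will also need a gain from averaging in $z$. For $L>0$, let
\[
A_Lu(z,y,t):=\frac1{2L}\int_{-L}^L|u(z+z',y,t)|\,dz'.
\]

\begin{corollary}\label{averaged}
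Let $L\geq1$.
\begin{enumerate}
\item[(i)] If $\qp<q\leq\qc$, then $\|A_LT_1g\|_q\lesssim L^{-c}\|g\|_q$ for some $c>0$.
\item[(ii)] If $\qp<q<\qc$, then there are $c>0$ and $b<\frac{2d}q-(d-1)$ such that
\[
\|(A_Lu_1\cdot A_Lu_2)^{1/2}\|_q\lesssim L^{-c}\Lambda^b(\|g_1\|_q\|g_2\|_q)^{1/2}.
\]
When $q>q_*$ one can take $b=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Young's inequality in $z$ and \eqref{slice} give
\begin{equation}\label{blur}
\|A_LT_\Lambda g\|_s\lesssim L^{\frac1s-\frac12}\|g\|_s,\qquad s>\qc.
\end{equation}
Interpolating with \eqref{lin T} proves (i).

In (ii), the product $A_Lu_1\cdot A_Lu_2$ is the norm of $u_1(z+z_1,y,t)u_2(z+z_2,y,t)$ in $L^1([-L,L]^2)$ with normalized measure. We may therefore use bilinear complex interpolation in the spaces $L^{q/2}(L^1)$. By Minkowski's inequality and Proposition \ref{gain}, applied to modulations of the $g_i$, the inequality in (ii) holds at $q_*$ with $b=c=0$. By \eqref{blur}, it holds at each $s>\qc$ with $b=0$ and $c>0$. This settles the case $q>q_*$.

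For $q\leq q_*$, fix $q_1\in(q_*,\qc)$. By \eqref{lin T}, the inequality holds at each $s>\qp$ with $c=0$ and $b=\frac1{d+1}$. Interpolate between $s$ and $q_1$. This gives $c>0$, and as $s\downarrow\qp$ the exponent $b$ tends to
\[
\frac1{d+1}\cdot\frac{1/q-1/q_1}{1/\qp-1/q_1}<\frac1{d+1}\cdot\frac{1/q-1/\qc}{1/\qp-1/\qc}=\frac{2d}q-(d-1).\qedhere
\]
\end{proof}

\section{Summing over scales and proof of Theorem \ref{weak}}\label{summing}
We pass from bilinear to linear estimates by a version of the Bourgain--Guth decomposition \cite{BG} in which the narrow term has coefficient $1$. A \emph{$k$-block} in $\R^m$ is a cube of side $2^k$ that is a union of $2^m$ dyadic cubes of side $2^{k-1}$. The $k$-blocks have bounded overlap, and every bounded set lies in some block.

\begin{lemma}\label{chain}
Let $\varphi\geq0$ be a function on finite unions of dyadic cubes in $\R^m$ that is subadditive on disjoint unions. For a block $I$, let $\br_I$ be the maximum of $(\varphi(I_1)\varphi(I_2))^{1/2}$ over the separated pairs in $I$. Then every $k$-block $I$ contains a $(k-1)$-block $I'$ such that
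\[
\varphi(I)\leq\varphi(I')+4^m\br_I.
\]
\end{lemma}
\begin{proof}
Among the $4^m$ dyadic subcubes of $I$ of side $2^{k-2}$, any two on which $\varphi>\br_I$ must touch. In each coordinate, such cubes therefore occupy at most two consecutive positions. So they all lie in one $(k-1)$-block $I'\subset I$, and subadditivity gives the result.
\end{proof}

\begin{proposition}\label{shell}
Let $\qp<q\leq\qc$. There is $c>0$ such that $\|A_L\fE f\|_{L^{q,\infty}}\lesssim L^{-c}\|f\|_q$ whenever $L\geq1$ and $f$ is supported in $\{\frac12\leq r\leq1\}$.
\end{proposition}
\begin{proof}
Write $f_I:=f\chi_{\{\eta\in I\}}$. For each $X$, apply Lemma \ref{chain} repeatedly to $\varphi(I):=A_L\fE f_I(X)$, starting from a block that contains the $\eta$-support of $f$. We get a finite chain $I^0\subset I^1\subset\cdots$, depending on $X$, in which $I^k$ is a $k$-block and
\begin{equation}\label{pointwise}
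A_L\fE f(X)\leq A_L\fE f_{I^0}(X)+4^{d-1}\sum_{k\geq1}\br_{I^k}(X).
\end{equation}
The operator $A_L$ commutes with composition by the maps $M_{\eta,\sigma}$. So by \eqref{large} and Corollary \ref{averaged}(i),
\[
\Big\|\sup_{0\text{-blocks }I}A_L\fE f_I\Big\|_q^q\lesssim L^{-cq}\sum_{0\text{-blocks }I}\|f_I\|_q^q\lesssim L^{-cq}\|f\|_q^q.
\]
This disposes of the first term in \eqref{pointwise}. Similarly, if $I$ is a $k$-block with $k\geq1$ and $\qp<s<\qc$, then Corollary \ref{averaged}(ii) gives
\begin{equation}\label{broad}
\|\br_I\|_s\lesssim L^{-c}2^{k(b+d-1-\frac{2d}s)}\|f_I\|_s.
\end{equation}
If $q<\qc$, take $s=q$. The exponent of $2^k$ is negative, so $\sum_{k\geq1}\|\sup_{k\text{-blocks }I}\br_I\|_q\lesssim L^{-c}\|f\|_q$, and we are done.

Now let $q=\qc$. Fix $s\in(q_*,\qc)$ and $\sigma>0$ such that $s_1:=s(1+\sigma)<\qc$. Given $\lambda>0$, put
\[
x_I:=\lambda^{-1}|I|^{1/s'}\|f_I\|_s.
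\]
H\"older's inequality, and \eqref{broad} with $b=0$, show that
\begin{equation}\label{two bounds}
\|\br_I\|_\infty\lesssim\lambda x_I,\qquad\|\br_I\|_s^s\lesssim L^{-cs}\lambda^sx_I^s|I|^{1-\qc}.
\end{equation}
Let $\Omega$ be the union of the sets $\{\br_I>\lambda x_I^{-\sigma}\}$ over all blocks $I$ of side at least $2$ with $x_I\geq1$. Along any chain, $x_{I^{k+1}}\geq2^{(d-1)/s'}x_{I^k}$. Hence for $X\notin\Omega$,
\[
\sum_{k\geq1}\br_{I^k}(X)\lesssim\lambda\sum_{k\geq1}\min\{x_{I^k},x_{I^k}^{-\sigma}\}\lesssim\lambda.
\]
It remains to estimate $|\Omega|$. Let $F(\eta):=\int_{1/2}^1|f(r,\eta)|^s\,dr$ and $G:=(\fM F)^{1/s}$, where $\fM$ is the Hardy--Littlewood maximal operator over cubes. For $\eta\in I$ we have $x_I\leq|I|G(\eta)/\lambda$. By \eqref{two bounds} and Chebyshev's inequality,
\[
L^{cs}|\Omega|\lesssim\sum_{I:\,x_I\geq1}x_I^{s_1}|I|^{1-\qc}\leq\int\sum_{\substack{I\ni\eta\\|I|G(\eta)\geq\lambda}}\Big(\frac{|I|G(\eta)}\lambda\Big)^{s_1}|I|^{-\qc}\,d\eta\lesssim\lambda^{-\qc}\int G^{\qc}.
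\]
The last step sums a geometric series, using $s_1<\qc$. Finally, $\int G^{\qc}\lesssim\|f\|_{\qc}^{\qc}$ by the maximal theorem in $L^{\qc/s}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{weak}.} Let $\qp<q\leq\qc$. Write $u:=\fE f$ as the finite sum of the functions $u_N:=\fE f_N$, where $f_N:=f\chi_{\{2^{N-1}<r\leq2^N\}}$ and $N\in\Z$. We combine these with the Fefferman--Stein sharp function, a device used for a similar purpose in \cite{RS}. By Proposition \ref{shell} and \eqref{Lorentz} with $\rho=2^N$,
\[
\|A_{2^{j-N}}u_N\|_{L^{q,\infty}}\lesssim2^{-cj}\|f_N\|_q,\qquad j\geq0.
\]
Hence the function $V:=\sup_{N\in\Z,\,j\geq0}2^{cj/2}A_{2^{j-N}}u_N$ satisfies
\begin{equation}\label{V}
\lambda^q|\{V>\lambda\}|\lesssim\sum_{N\in\Z}\sum_{j\geq0}2^{-cjq/2}\|f_N\|_q^q\lesssim\|f\|_q^q.
\end{equation}

Let $\fM_zu$ and $u^\#$ be the dyadic maximal function and the dyadic sharp function of $u$ in the variable $z$. We claim that $u^\#\lesssim V$. Fix $(z,y,t)$ and a dyadic interval of length $2^{-N_0}$ containing $z$. If $N\geq N_0$, the average of $|u_N|$ over the interval is $O(2^{-c(N-N_0)/2}V(z,y,t))$. Next, for every $N$, the function $u_N$ has $z$-frequencies at most $2^N$, so it is reproduced by convolution with a Schwartz kernel at scale $2^{-N}$. Thus for $|z'-z|\leq2^{-N}$,
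\begin{equation}\label{reproduce}
|u_N(z',y,t)|+2^{-N}|\partial_zu_N(z',y,t)|\lesssim\sum_{j\geq0}2^{-j}A_{2^{j-N}}u_N(z,y,t)\lesssim V(z,y,t).
\end{equation}
So if $N<N_0$, the oscillation of $u_N$ on the interval is $O(2^{N-N_0}V(z,y,t))$. Summing in $N$ proves the claim.

Apply the good-$\lambda$ inequality of \cite{FS} on each line parallel to the $z$-axis, and integrate in $(y,t)$. For all $\lambda,\varepsilon>0$ this gives
\[
|\{\fM_zu>2\lambda\}|\leq2\varepsilon|\{\fM_zu>\lambda\}|+|\{u^\#>\varepsilon\lambda\}|.
\]
By \eqref{V} and \eqref{reproduce}, each $u_N$ belongs to $L^{q,\infty}$, so $\|\fM_zu\|_{L^{q,\infty}}$ is finite. Taking $\varepsilon$ small, we conclude that
\[
\|u\|_{L^{q,\infty}}\leq\|\fM_zu\|_{L^{q,\infty}}\lesssim\|V\|_{L^{q,\infty}}\lesssim\|f\|_q.
\]

Conversely, $q=\qp$ is ruled out by Proposition \ref{Besicovitch}. A weak type bound at some $q\notin[\qp,\qc]$, interpolated with those just proved, would give $\fE(s\to s)$ for some $s\notin[\qp,\qc]$. This contradicts \cite[Proposition 2.1]{Bruce}. \qed

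\medskip
By the Marcinkiewicz theorem, we now know that
\begin{equation}\label{diagonal}
\fE(s\to s)\text{ holds for }\qp<s<\qc.
\end{equation}

\section{The parabolic edge and proof of Theorem \ref{strong}}\label{edge}
Interpolation with \eqref{diagonal} does not reach the parabolic edge, so we bring in the $L^2$-based bilinear theory. Fix $\tilde q$ with $\frac{2(d+3)}{d+1}<\tilde q<\frac{2(d+2)}d$. For $\qp<s<\qc$, let $\ell_s$ be the segment from $(\frac1s,\frac1s)$ to $(\frac12,\frac1{\tilde q})$. Its endpoints lie strictly on opposite sides of the line $p'=\frac d{d+2}q$. The crossing point satisfies $p<q<4$, and it tends to $(\frac1{\qp},\frac1{\qp})$ as $s\downarrow\qp$.

We begin with the local estimate, using the rescaling argument of Tao, Vargas, and Vega \cite{TVV}.

\begin{lemma}\label{local edge}
If $q>\qp$ and $p'=\frac d{d+2}q$, then $\fE_0(p\to q)$ holds.
\end{lemma}
\begin{proof}
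The surface associated with $P_\delta^d$ is the graph of $|\xi|^2/(1-\delta\xi_d)$. These graphs are uniformly elliptic for $\delta\leq\delta_0$, after decreasing $\delta_0$ if necessary. Let $F_1,F_2$ be supported in a separated pair in $[0,1]^d$. Tao's bilinear theorem for elliptic surfaces (\cite[Theorem 1.1 and Section 9]{Tao}; see also \cite{Lee}) gives
\begin{equation}\label{elliptic bilinear}
\|P^d_\delta F_1\,P^d_\delta F_2\|_{q/2}\lesssim\|F_1\|_{p_1}\|F_2\|_{p_1}
\end{equation}
for $(p_1,q)=(2,\tilde q)$, uniformly in $\delta$. By \eqref{lin P}, the same holds for $(p_1,q)=(s,s)$, and hence on all of $\ell_s$. Choose $(\frac1{p_1},\frac1q)\in\ell_s$ slightly beyond the crossing point, and define $p$ by $p'=\frac d{d+2}q$. Then $p_1<p<q$, and $q$ can be made as close to $\qp$ as we like. By real interpolation with $\fE(1\to\infty)$, it suffices to prove $\|\fE f\|_q\lesssim\mu(\Omega)^{1/p}$ for these exponents when $|f|\leq\chi_\Omega$.

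We work with blocks in the coordinates $(\eta,r^{-1}-1)\in\R^d$. By compactness and \eqref{Lorentz}, we may assume that $\Omega$ lies in the block $[0,2^{k_0})^d$, where $2^{k_0}\leq\delta_0$ is fixed. Iterate Lemma \ref{chain} with $\varphi(I):=|\fE(f\chi_I)(X)|$. As $\varphi(I)\lesssim|I|$, the narrow term tends to zero, and
\[
|\fE f|\lesssim\sum_{k\leq k_0}\ \sup_{k\text{-blocks }I\subseteq[0,2^{k_0})^d}\br_I.
\]
A symmetry \eqref{Lorentz} carries such a $k$-block to $[0,\delta)^d$ with $2^{k-1}\leq\delta\leq2^k$. So \eqref{small} and \eqref{elliptic bilinear} give
\[
\|\br_I\|_q\lesssim2^{k(d-\frac{d+2}q-\frac d{p_1})}\mu(\Omega\cap I)^{\frac1{p_1}}=2^{kd(\frac1p-\frac1{p_1})}\mu(\Omega\cap I)^{\frac1{p_1}}.
\]
Bounding each supremum by an $\ell^q$ sum and using $p_1<p<q$, we obtain
\[
\|\fE f\|_q\lesssim\sum_{k\in\Z}2^{kd(\frac1p-\frac1{p_1})}\min\{2^{kd},\mu(\Omega)\}^{\frac1{p_1}-\frac1q}\mu(\Omega)^{\frac1q}\lesssim\mu(\Omega)^{\frac1p}.\qedhere
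\]
\end{proof}

To make this estimate global we use three results from \cite{Bruce}. For $1\leq k<N$, let $\Sigma_N:=\Sigma\cap\{2^N\leq|\xi|\leq2^{N+1}\}$, and call $\Sigma_N\cap\{|\frac\xi{|\xi|}-\omega|\leq2^{-k}\}$ the $(N,k)$-sector with center $\omega\in\mathbb S^{d-1}$. Let $\mathcal B(p,q,\alpha)$ be the statement that, for all $1\leq k<N$,
\[
\|\fE f_1\,\fE f_2\|_{q/2}\lesssim2^{(N-k)\alpha}\|f_1\|_p\|f_2\|_p
\]
whenever $f_1,f_2$ are supported in $(N,k)$-sectors whose centers are between $2^{2-k}$ and $2^{4-k}$ apart. The results we need are the following.
\begin{enumerate}
\item[(a)] \cite[Lemma 3.1]{Bruce}: $\mathcal B(2,q,d-1-\frac{2(d+1)}q)$ holds for $q>\frac{2(d+3)}{d+1}$.
\item[(b)] \cite[Lemma 3.3, with $r=p$]{Bruce}: Let $p<q\leq4$ and $\alpha<0$, and assume $\mathcal B(p,q,\alpha)$ and $\fE_0(p\to q)$. Then $\|\fE f\|_q\lesssim\|f\|_p$ whenever $|f|\sim\chi_\Omega$ with $\Omega\subseteq\Sigma_N$, uniformly in $N\geq0$.
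\item[(c)] \cite[Lemma 4.1]{Bruce}: Let $q_0>\qp$ and $p_0'=\frac d{d+2}q_0$. Suppose that $\|\fE f\|_{q_0}\lesssim\|f\|_{p_0}$ for $f$ supported in $\Sigma_N$, uniformly in $N\geq0$. Then $\fE(p\to q)$ holds for $q>q_0$ and $p'=\frac d{d+2}q$.
\end{enumerate}

\medskip
\noindent{\bf Proof of Theorem \ref{strong}.} Necessity is \cite[Proposition 2.1]{Bruce}. The open diagonal is \eqref{diagonal}, and interpolating it with the trivial estimate $\fE(1\to\infty)$ gives the interior of the triangle. On the conic edge we have $p\leq q$, so the estimates there follow by Marcinkiewicz interpolation between $\fE(1\to\infty)$ and the weak type bound at $\qc$ in Theorem \ref{weak}.

It remains to treat the parabolic edge. By \eqref{diagonal} and the Cauchy--Schwarz inequality, $\mathcal B(s,s,0)$ holds for $\qp<s<\qc$. Since $\tilde q<\frac{2(d+1)}{d-1}$, (a) gives $\mathcal B(2,\tilde q,\tilde\alpha)$ with $\tilde\alpha<0$. By interpolation, $\mathcal B(p,q,\alpha)$ holds with some $\alpha<0$ at the point where $\ell_s$ crosses the parabolic edge. Lemma \ref{local edge} and (b) give uniform restricted estimates on the sets $\Sigma_N$ at that point. Real interpolation with $\fE(1\to\infty)$ upgrades them to uniform strong estimates at all points of the edge with larger $q$. Letting $s\downarrow\qp$ and applying (c), we obtain $\fE(p\to q)$ for all $q>\qp$ with $p'=\frac d{d+2}q$. \qed

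\end{document}
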